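\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\Rb}{\overline{\mathcal{R}}_g}
\newcommand{\Rh}{\widehat{\mathcal{R}}_g}
\newcommand{\AV}{\overline{A}^V_{g-1}}
\newcommand{\pg}{\overline{p}_g}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\FS}{\mathrm{FS}}

\title{The size of the resolution of the Prym map}
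\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We resolve the Prym period map $\overline{\mathcal R}_g\dashrightarrow\overline{A}^V_{g-1}$ along every boundary stratum by an explicit arrangement of $2^{O(g)}$ hyperplanes. We prove that the minimal resolution has $2^{\Theta(g^2)}$ exceptional divisors, and that every toric singularity occurs on it for large $g$. Resolving the map takes exponentially many blowups along smooth centers, but only polynomially many weighted blowups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Prym variety of a connected \'etale double cover of a smooth complex curve of genus $g$ is a principally polarized abelian variety of dimension $g-1$. It defines the Prym period map $\mathcal R_g\to A_{g-1}$. The source is compactified by Beauville's stack $\Rb$ of admissible double covers~\cite{Bea77}, which is smooth and has normal crossing boundary. Among the toroidal compactifications of the target, the second Voronoi compactification is singled out by its modular meaning~\cite{Ale02}. We study the rational map
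\[
\pg:\Rb\dashrightarrow\AV .
\]
Its analogue for Jacobians is a morphism, by a theorem of Mumford and Namikawa~\cite{Nam76}. The map $\pg$ is not a morphism for $g\geq 3$, so one may ask where it is undefined and what must be blown up to define it.

The first question has a complete answer. Friedman and Smith~\cite{FS86} found the first points of indeterminacy. By the work of Alexeev, Birkenhake and Hulek~\cite{ABH02} and of Vologodsky~\cite{Vol02}, the indeterminacy locus is the closure of the union of the Friedman--Smith strata $\FS_n$ with $n\geq2$.

The second question is polyhedral. The boundary strata of $\Rb$ are indexed by double covers of graphs $\tG\to G$. Pulling back the second Voronoi fan gives the \emph{minimal decomposition} of each orthant $\RR_{\geq0}^{E(G)}$, and these decompositions define the \emph{minimal resolution} $\Rh\to\Rb$. Vologodsky~\cite{Vol04} computed them for one series of strata. Casalaina-Martin, Grushevsky, Hulek and Laza~\cite{CGHL17} resolved the map in genus $3$, and up to codimension $4$ in general. Zakharov~\cite{Zak26} settled genus $4$. He resolved $\overline p_4$ by a decomposition coming from the tropical trigonal construction of~\cite{RZ25}, and then found the minimal decompositions by computer. They have at most ten maximal cones, and their walls have coefficients $0$ and $\pm1$. His method is confined to $g\leq4$, where every metric graph is trigonal. In higher genus, toroidal resolutions are used without being described, for example in~\cite{LMN26}.

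In this paper, we give an explicit resolving decomposition in every genus and determine how large a resolution has to be. We prove the following.
\begin{enumerate}
\item Along every stratum, $\pg$ is resolved by an arrangement of fewer than $2^{24g}$ hyperplanes, defined in terms of the cuts of $G$, whose coefficients are at most $6^{3g/2}$ (Theorem~\ref{thm:nest}). Neither bound can be made subexponential.
\item The minimal resolution has $2^{\Theta(g^2)}$ exceptional divisors, and their largest multiplicity in the pullback of the boundary is also $2^{\Theta(g^2)}$ (Theorems~\ref{thm:count} and~\ref{thm:mult}). The lower bounds hold for every resolution, toroidal or not.
\item Every normal toric singularity occurs on $\Rh$ for all large $g$ (Theorem~\ref{thm:murphy}). This is a toric form of Vakil's Murphy's law~\cite{Vak06}.
\item A resolution of $\pg$ by blowups along smooth centers needs at least $2^{(g-19)/6}$ blowups, whereas $O(g^7\log^2g)$ weighted blowups suffice (Theorems~\ref{thm:smooth} and~\ref{thm:weighted}). In both statements the centers may be disconnected, and they lie over the divisor of covers that are \'etale over some node.
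\end{enumerate}

The upper bounds come from matching theory. The lattice of a tropical Prym variety is a lattice of bidirected flows, so its Delaunay cells are governed by the odd cut inequalities of Edmonds and Johnson. Standard uncrossing reduces these to laminar families of cuts, of which there are $2^{O(g\log g)}$. To remove the logarithm, we show that the relevant families can be encoded by faces of the spanning tree polytope. The lower bounds come from covers in which every vertex is dilated. The main device is a chain of triangles that doubles a length at each step. A symmetric version of this chain reduces the lower bound in~(4) to counting point blowups of a surface.

Two questions remain open. We do not find the constants in the exponents in~(2), and we have no matching upper bound for the number of ordinary blowups in~(4).

\section{Graphs, double covers, and cuts}

This section contains the combinatorial input. For double covers we follow the terminology of~\cite{Zak26}.

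\subsection{Graphs and cuts}
A graph $G=(V,E)$ may have loops and multiple edges, and is connected unless we say otherwise. For $S\subset V$, we write $G[S]$ for the induced subgraph, and we call $S$ \emph{connected} if $G[S]$ is. The \emph{cut} $\delta(S)$ is the set of edges with exactly one end in $S$. We identify sets of edges with their indicator vectors in $\RR^E$, and write $w(C)=\sum_{e\in C}w_e$ for $w\in\RR^E$. A set of edges is \emph{Eulerian} if it has even valence at every vertex. Such a set meets every cut in an even number of edges.

A stable weighted graph of genus $g$ has at most $3g-3$ edges, and there are $2^{O(g\log g)}$ such graphs.

\subsection{Double covers and Prym lattices}\label{subsec:covers}
An admissible double cover $\tX\to X$ induces a \emph{double cover} $\tG\to G$ of dual graphs, with an involution $\iota$. A vertex or edge of $G$ is \emph{free} if it has two preimages and \emph{dilated} if it has one. The cover is \emph{free} if nothing is dilated, and \emph{edge-free} if no edge is dilated. We call it \emph{totally dilated} if it is edge-free and all vertices are dilated.

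Every graph with $m\geq1$ edges is the target of a totally dilated cover in each genus $g\geq m+1$. Indeed, we can place a curve of positive genus with a connected \'etale double cover at each vertex, and glue.

Let $\tG\to G$ be edge-free, and choose an oriented preimage $\te$ of each edge $e$. We identify $x\in\ZZ^E$ with the chain $\sum x_e(\te-\iota\te)$. The tropical Prym variety with edge lengths $\ell\in\RR_{>0}^E$ is given by the lattice and quadratic form
\[
\Lambda=(1-\iota)H_1(\tG,\ZZ)\subset\ZZ^E,\qquad Q_\ell(x)=\sum_{e\in E}\ell_ex_e^2 .
\]
For a free cover, a choice of preimages of the vertices identifies the boundary map on anti-invariant chains with a matrix $B:\ZZ^E\to\ZZ^V$. The column of $B$ at an edge with ends $u,v$ has the form $\pm u\pm v$. We call such a matrix a \emph{bidirected incidence matrix} of $G$. It assigns a sign to each half-edge.

\begin{lemma}\label{lem:lattice}
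If the cover is free, then $\Lambda=\{x\in\ZZ^E:Bx=0\}$. If it is totally dilated, then $\Lambda$ consists of those $x\in\ZZ^E$ for which $\{e:x_e\text{ is odd}\}$ is Eulerian.
\end{lemma}

\begin{proof}
In the free case, let $x=(1-\iota)c$ be a cycle, where $c$ is a chain. Then $\partial c$ is invariant, so $\partial c=(1+\iota)d$ with $\deg d=0$. As $\tG$ is connected, $d=\partial c'$ for some chain $c'$. Then $c-(1+\iota)c'$ is a cycle that $1-\iota$ maps to $x$.

In the totally dilated case, $\sum(a_e\te+b_e\iota\te)$ is a cycle exactly when $a+b\in H_1(G,\ZZ)$, and $1-\iota$ maps it to $a-b$. Hence $\Lambda=H_1(G,\ZZ)+2\ZZ^E$.
\end{proof}

We need the following form of the matching polytope theorem.

\begin{theorem}[Edmonds--Johnson~\cite{EJ70}, see Chapter 36 of~\cite{Sch03}]\label{thm:EJ}
Let $B$ be a bidirected incidence matrix of a possibly disconnected graph $(V,E)$, and let $b\in\ZZ^V$. The convex hull of $\{y\in\{0,1\}^E:By=b\}$ is defined by $By=b$, the bounds $0\leq y_e\leq1$, and the odd cut inequalities
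\[
\sum_{e\in\delta(S)}|y_e-\epsilon_e|\geq1,
\]
taken over all $S\subset V$ and $\epsilon\in\{0,1\}^{\delta(S)}$ such that $\sum_{v\in S}b_v+\sum_e\epsilon_e$ is odd.
\end{theorem}

\subsection{Nests}
A family of sets is \emph{laminar} if any two members are disjoint or one contains the other. The \emph{children} of a member $S$ are the maximal members properly contained in $S$.

\begin{definition}
A \emph{nest} in $G$ is a laminar family $\cN$ of nonempty connected subsets of $V$, such that $S\setminus R$ is connected whenever $R$ is a child of $S$. Let $W(\cN)\subset\RR^E$ be the span of the cuts $\delta(S)$ for $S\in\cN$. The \emph{nest arrangement} $\cH(G)$ consists of all hyperplanes of the form $W(\cN)+\RR^I$, where $\cN$ is a nest and $I\subset E$.
\end{definition}

The empty nest gives the coordinate hyperplanes. Many nests have the same span, as the next result shows.

\begin{proposition}\label{prop:nestcount}
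If $G$ has $m$ edges, then $\cH(G)$ has at most $2^{8m+1}$ hyperplanes. Each has an integer equation with coefficients at most $6^{m/2}$ in absolute value.
\end{proposition}

\begin{proof}
Let $\cN$ be a nest. For $S\in\cN$, let $K_S\subset V\sqcup E$ consist of the vertices and edges of $G[S]$ that do not lie in $G[R]$ for any child $R$ of $S$. These classes are disjoint. Let $d_v\in\ZZ^E$ count the half-edges at $v$. Since $\delta(S)=\sum_{v\in S}d_v-2E(G[S])$, the space $W(\cN)$ is spanned by the vectors
\[
u_S=\delta(S)-\sum_{R\text{ a child of }S}\delta(R)=\sum_{v\in K_S}d_v-2\sum_{e\in K_S}e .
\]
In the matrix with rows $u_S$, the column of an edge receives $+1$ from the class of each end and $-2$ from the class of the edge. If both ends lie in one class, then so does the edge. Hence each column has norm at most $\sqrt6$. A hyperplane $W(\cN)+\RR^I$ has an equation whose nonzero coefficients are minors of this matrix, up to sign. Hadamard's inequality gives the second claim.

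To count the partial partitions $\{K_S\}$, we first show that the spanning tree polytope of $G$ has at most $8^m$ nonempty faces. We may assume that it is not a point. Let $T$ be a spanning tree, with $r$ edges. The edges of the polytope at $T$ have directions $f-e$ with $e\in T$ and $f\notin T$~\cite{GGMS87}. So the tangent cone at $T$ is the cone over a polytope $P$ spanned by some of the vertices of a product of two simplices, of dimensions $r-1$ and $m-r-1$. Take a placing triangulation of the product that starts with the vertices of $P$. It restricts to a triangulation of $P$. It has at most $\binom{m-2}{r-1}$ maximal simplices, this being the normalized volume of the product, and each has $m-1$ vertices. Every face of $P$ is affinely spanned by a face of one of these simplices. Hence at most $4^m$ faces of the spanning tree polytope contain $T$, and there are at most $2^m$ trees $T$.

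For $S\in\cN\cup\{V\}$, let $G_S$ be obtained from $G[S]$ by contracting $G[R]$ to a vertex for each child $R$. The spanning trees of $G$ that restrict to a spanning tree of every $G[S]$ are the vertices of a face of the spanning tree polytope. They are the bases of the direct sum of the graphic matroids of the $G_S$. The connected components of this matroid are the blocks of the graphs $G_S$. So there are at most $8^m$ possibilities for the partition of $E$ into these blocks.

Record this partition, the set $\bigcup_{S\in\cN}K_S$, and the set of half-edges whose edge and vertex lie in a common class. There are at most $8^m\cdot2^{2m+1}\cdot4^m$ possible records. The record determines the classes, for the following reason. For $S\in\cN$, the class $K_S$ consists of the edges and the uncontracted vertices of $G_S$. By the definition of a nest, $G_S$ is connected and no contracted vertex is a cut vertex. Hence distinct blocks of $G_S$ meet only at uncontracted vertices. So $K_S$ is an equivalence class of the relation generated by the blocks and the recorded half-edges. Finally, there are $2^m$ choices of $I$.
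\end{proof}

Nests arise as follows. The first half of the proof is the usual uncrossing argument, as in~\cite{ELP82,Jai01}.

\begin{lemma}\label{lem:uncross}
Let $G'$ be a possibly disconnected graph with positive edge weights $z$, and let $T$ be a set of vertices. Call a vertex set $S$ \emph{odd} if $|S\cap T|$ is odd. Suppose that $z(\delta(S))\geq1$ for all odd $S$, and call an odd set \emph{tight} if equality holds. Then the span $W$ of the cuts of all tight sets equals $W(\cN)$ for a nest $\cN$ in $G'$.
\end{lemma}

\begin{proof}
Since $z$ is positive, we have the following principle.
\begin{itemize}
\item[($*$)] If $S,R$ are tight, $X,X'$ are odd, and $\delta(X)+\delta(X')\leq\delta(S)+\delta(R)$ in each coordinate, then equality holds and $X,X'$ are tight.
\end{itemize}
Say that two sets \emph{overlap} if they meet and neither contains the other. Take a maximal laminar family of tight sets, and suppose that its cuts do not span $W$. Among the tight sets whose cut is outside their span, let $S$ overlap the fewest members. By maximality, $S$ overlaps some member $R$. One of the pairs $(S\cap R,S\cup R)$ and $(S\setminus R,R\setminus S)$ consists of odd sets, and ($*$) applies to it. None of these four sets overlaps $R$, and by laminarity any member overlapping one of them overlaps $S$. So the cuts of both sets in the pair lie in the span. Then so does $\delta(S)$, a contradiction.

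Thus some laminar family $\cN$ of tight sets has cuts forming a basis of $W$. Choose one that minimizes $\sum_{S\in\cN}|S|$. We claim that it is a nest.

Suppose that $S$ is a minimal disconnected member. It has an odd connected component $X$. Since $\delta(X)\leq\delta(S)$, the two cuts are equal. Each smaller member inside $S$ is connected, so it lies in $X$ or misses $X$. We can therefore replace $S$ by $X$, contrary to minimality. So all members are connected.

Now suppose that $R$ is a child of $S$ and that $S\setminus R=A\sqcup A'$, where $A,A'$ are nonempty and no edge joins them. They have the same parity. Apply ($*$) to $(X,X')=(A,A')$ if they are odd, and to $(X,X')=(R\cup A,R\cup A')$ otherwise. One of $\delta(X),\delta(X')$ lies outside the span of the cuts of $\cN\setminus\{S\}$. Every other child of $S$ is connected, so it lies in $A$ or in $A'$. We can therefore replace $S$ by $X$ or by $X'$, which is again a contradiction.
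\end{proof}

\section{Toroidal compactifications and the extension of the Prym map}

We recall the polyhedral form of the extension problem and show that the nest arrangement solves it. We then describe the minimal decomposition exactly for totally dilated covers.

\subsection{Delaunay sets and the minimal decomposition}
Near a cover with dual graphs $\tG\to G$, the boundary of $\Rb$ is given by $\prod_{e\in E}t_e=0$, where $t_e$ is the smoothing parameter of the node $e$. The monodromy map is $\ell\mapsto Q_\ell$. A rational fan subdividing $\RR_{\geq0}^E$ resolves $\pg$ along the stratum if and only if each of its cones maps into a second Voronoi cone (see~\cite{CGHL17} and Section 3 of~\cite{Zak26}). The \emph{minimal decomposition} $\Sigma$ is the pullback of the second Voronoi fan. These fans are compatible with edge contraction. They define $\Rh\to\Rb$, which is locally the pullback of the toric morphism $X_\Sigma\to\Aff^E$. Dilated edges do not enter $Q_\ell$, and contracting them only removes an orthant factor from $\Sigma$.

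Let the cover be edge-free and let $\ell\in\RR_{>0}^E$. A \emph{Delaunay set} of $\ell$ is the set $D$ of minimizers of $Q_\ell(x-c)$ on $\Lambda$, for some $c\in\RR^E$. These are the vertex sets of the Delaunay cells of $Q_\ell$. Put
\[
L_D=\{\ell'\in\RR^E:Q_{\ell'}\text{ agrees on }D\text{ with an affine function}\},\qquad L(\ell)=\bigcap_DL_D .
\]
The linear span of a second Voronoi cone consists of the forms that are affine on the vertices of each of its Delaunay cells. Therefore \emph{$L(\ell)$ is the linear span of the cone of $\Sigma$ whose relative interior contains $\ell$.}

By a \emph{resolution} of $\pg$ we mean a proper birational morphism $\cX\to\Rb$ from a normal Deligne--Mumford stack on which $\pg$ becomes a morphism.

\begin{lemma}\label{lem:dominate}
Every resolution factors through $\Rh$.
\end{lemma}

\begin{proof}
The second Voronoi fan carries an invariant, rational, strictly convex piecewise linear function~\cite[Section 5.12]{Ale02}. Its pullback is strictly convex on each minimal decomposition. So the corresponding boundary divisor of $\AV$ pulls back to a divisor on $\Rh$ that is ample over $\Rb$. Hence $\Rh\to\Rb\times\AV$ is finite, and $\Rh$ is the normalization of the closure of the graph of $\pg$.
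\end{proof}

\subsection{The nest decomposition}
Let $\tG\to G$ be a free cover, and let $D$ be a Delaunay set of $\ell\in\RR_{>0}^E$, defined by $c\in\RR^E$.

\begin{lemma}\label{lem:width}
If $x,x'\in D$, then $|x_e-x'_e|\leq2$ for every edge $e$.
\end{lemma}

\begin{proof}
Orient the edges so that $y=x'-x\geq0$, and suppose that $y_e\geq3$. Choose a minimal $u\in\Lambda$ with $0\leq u\leq y$ and $u_e>0$. Replace each edge $f$ by $u_f$ copies. Since $Bu=0$, we can pair the positive and negative half-edges at each vertex. This splits the copies into closed walks. Each walk gives an element of $\Lambda$ by Lemma~\ref{lem:lattice}, so by minimality there is only one. If it traversed $e$ twice in the same direction, it would split into two shorter walks of the same kind. Hence $u_e\leq2<y_e$. With $h(\cdot)=Q_\ell(\cdot-c)$, we get
\[
h(x+u)+h(x'-u)-h(x)-h(x')=-2\sum_f\ell_fu_f(y_f-u_f)<0,
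\]
which is impossible because $x$ and $x'$ minimize $h$.
\end{proof}

Call an edge \emph{constant}, \emph{narrow} or \emph{wide} if $\max_Dx_e-\min_Dx_e$ is $0$, $1$ or $2$, respectively. Let $F$ be the set of wide edges.

\begin{proposition}\label{prop:LD}
There is a nest $\cN$ in $G$ such that $L_D=W(\cN)+\RR^{E\setminus F}$.
\end{proposition}

\begin{proof}
Let $k_e=\min_Dx_e$ for $e\notin F$ and $k_e=\min_Dx_e+1$ for $e\in F$. Introduce variables $p_e,q_e\in\{0,1\}$, and set
\[
x_e=k_e,\qquad x_e=k_e+p_e,\qquad x_e=k_e+p_e-q_e
\]
for constant, narrow and wide edges, respectively. Let $P$ be the convex hull of the $0/1$ vectors $(p,q)$ with $Bx=0$. Theorem~\ref{thm:EJ} applies to $P$, for the graph in which constant edges are deleted and wide edges are doubled.

Expand $Q_\ell(x-c)$ in powers of $x_e-k_e$. Replace $(x_e-k_e)^2$ by $p_e$ for narrow edges and by $p_e+q_e$ for wide edges. The result is an affine function of $(p,q)$. On $0/1$ vectors it is at least $Q_\ell(x-c)$, with equality exactly when all $p_eq_e=0$. So it is minimized on a face $\Phi$ of $P$ whose vertices satisfy $p_eq_e=0$ and correspond bijectively to $D$. Moreover, $\ell'\in L_D$ if and only if
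\begin{equation}\label{eq:affine}
\sum_{e\in F}\ell'_e(p_e+q_e)\quad\text{agrees on }\Phi\text{ with an affine function of }x.
\end{equation}

No variable is constant on $\Phi$. So the affine hull of $\Phi$ is defined by $Bx=0$ and by the odd cut inequalities that are equalities on $\Phi$. Consider such an equality, and a wide edge $e$ in its cut. The pair $(p_e,q_e)$ takes both values $(1,0)$ and $(0,1)$ on $\Phi$, and its contribution never exceeds $1$. So the two entries of $\epsilon$ at $e$ are equal. If both are $1$, the contribution $2-p_e-q_e$ is at least $1$ on $\Phi$. Then all other terms vanish on $\Phi$, so there are none, and the equality reads $p_e+q_e=1$. In all cases, the equality can be written as
\begin{equation}\label{eq:tight}
\sum_{e\in\delta(S)\text{ wide}}(p_e+q_e)+\sum_{e\in\delta(S)\text{ narrow}}|p_e-\epsilon_e|=1 .
\end{equation}

Form $G'$ from $G$ by deleting the constant edges and subdividing each narrow edge into two halves. For $x\in D$, let $J(x)\subset E(G')$ consist of the wide edges with $x_e\neq k_e$, the first half of each narrow edge with $p_e=1$, and the second half of each narrow edge with $p_e=0$. Reducing $Bx=0$ modulo $2$ shows that the set $T$ of vertices of odd valence in $J(x)$ does not depend on $x$. The average $z$ of the vectors $J(x)$ is positive, and Lemma~\ref{lem:uncross} applies to $(G',z,T)$. A set is tight exactly when its cut meets every $J(x)$ in one edge.

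Each equality~\eqref{eq:tight} gives a tight set $S'$ with $S'\cap V=S$: place the midpoint of each narrow edge of $\delta(S)$ according to $\epsilon_e$, and every other midpoint with the ends of its edge. We claim that $\ell'\in L_D$ if and only if $\ell'|_F$ lies in the span of the vectors $\delta(S')\cap F$ with $S'$ tight. Each such vector satisfies~\eqref{eq:affine}, because $|J(x)\cap\delta(S')|=1$ on $D$. Conversely, if~\eqref{eq:affine} holds, then the difference of the two functions in it is a linear combination of the equations $Bx=0$ and~\eqref{eq:tight}. For each $e\in F$, add the coefficients of $p_e$ and $q_e$. Affine functions of $x$ contribute zero, and the claim follows.

By Lemma~\ref{lem:uncross}, we may let $S'$ range over a nest $\cN'$ in $G'$. Let $\cN$ consist of the nonempty sets $S'\cap V$. It is a laminar family of connected sets in $G$, and its cuts have the same span on $F$. Let $R$ be a child of $S$ in $\cN$. The largest $R'\in\cN'$ with $R'\cap V=R$ is a child of the smallest $S'\in\cN'$ with $S'\cap V=S$. Since $S'\setminus R'$ is connected in $G'$, the set $S\setminus R$ is connected in $G$. So $\cN$ is a nest.
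\end{proof}

\begin{theorem}\label{thm:nest}
For every $g\geq2$ and every double cover $\tG\to G$ of genus $g$, the decomposition of $\RR^E_{\geq0}$ by the nest arrangement $\cH(G)$ resolves $\pg$ along the corresponding stratum. The arrangement has fewer than $2^{24g}$ hyperplanes, with integer coefficients at most $6^{3g/2}$ in absolute value.
\end{theorem}

\begin{proof}
Suppose first that the cover is free. Let $\ell\in\RR_{>0}^E$ lie in the relative interior of a wall of $\Sigma$. Then $L(\ell)$ is a hyperplane, so it equals some $L_D$, and it belongs to $\cH(G)$ by Proposition~\ref{prop:LD}. Hence every closed chamber of $\cH(G)$ lies in a cone of $\Sigma$.

An edge-free cover is the contraction of a free cover in which a loop with connected preimage is attached at each dilated vertex. Loops lie in no cut, so they add only coordinate hyperplanes to the arrangement. The claim follows by letting their lengths tend to zero. For a general cover, contract the dilated edges, and note that the preimage of a nest under a contraction is a nest with the same cuts.

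The bounds follow from Proposition~\ref{prop:nestcount} with $m\leq3g-3$.
\end{proof}

Like the trigonal decomposition of~\cite{Zak26}, the nest decomposition depends only on $G$, and we do not claim that it is compatible with contraction. The minimal decomposition, which is compatible, is obtained by joining chambers.

\begin{example}
Take a square with consecutive edges $e_1,e_2,f,e_3$ and add an edge $f'$ parallel to $f$. Attach a loop by a bridge at each end of $e_1$, to get a graph of genus $4$. The cuts $\{e_1,e_2\}$, $\{e_1,f,f'\}$ and $\{e_1,e_3\}$ come from a nest that is a chain. With $I=E\setminus\{e_1,e_2,e_3,f\}$, we obtain the wall $\ell_{e_1}=\ell_{e_2}+\ell_f+\ell_{e_3}$ from the list in~\cite{Zak26}.
\end{example}

\subsection{Totally dilated covers}
Let $\tG\to G$ be totally dilated and let $\ell\in\RR_{>0}^E$. A \emph{weighting} is a vector $w\in\RR^E$ with $|w_e|\leq\ell_e$ for all $e$. An edge is \emph{saturated} if $w_e=\pm\ell_e$. Let $Z_w$ be the set of Eulerian sets of minimal weight. A \emph{deformation} of $w$ to $\ell'\in\RR^E$ is a vector $w'\in\RR^E$ that is constant on $Z_w$ and satisfies $w'_e=\pm\ell'_e$ whenever $w_e=\pm\ell_e$, with the same sign.

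\begin{proposition}\label{prop:dilated}
A vector $\ell'$ lies in $L(\ell)$ if and only if every weighting has a deformation to $\ell'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lattice}, the reflections $x_e\mapsto2k-x_e$ with $k\in\ZZ$ preserve $\Lambda$. They change each $Q_{\ell'}$ by an affine function. So we need only consider Delaunay sets $D$ defined by $c\in[0,1]^E$. Such $c$ correspond to weightings by $w_e=\ell_e(1-2c_e)$. Up to a constant,
\[
Q_\ell(x-c)=\sum_e\big(\ell_e(x_e^2-x_e)+w_ex_e\big).
\]
On even integers, the term of $e$ has minimum $0$. It is attained at $0$, and also at $2$ exactly when $w_e=-\ell_e$. On odd integers, the term has minimum $w_e$. It is attained at $1$, and also at $-1$ exactly when $w_e=\ell_e$. So $D$ consists of the vectors in $Z_w$ and those obtained from them by these substitutions.

Now $\ell'\in L_D$ if and only if $\sum(\ell'_e(x_e^2-x_e)+w'_ex_e)$ is constant on $D$ for some $w'$. A deformation has this property. Conversely, such a $w'$ is constant on $Z_w$, and it has the required value at each saturated edge that lies in some but not all members of $Z_w$. At the other saturated edges we can reset $w'_e$, and $w'$ stays constant on $Z_w$.
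\end{proof}

\begin{example}\label{ex:cycle}
Let $G$ be a cycle with $n$ edges. This is the cover $\mathrm{DR}_n$, whose resolution is due to Vologodsky~\cite{Vol04}. The only Eulerian sets are $\emptyset$ and $E$, so a weighting imposes a condition only when $w(E)=0$ and all edges are saturated. Hence $\Sigma$ is cut out by the hyperplanes $\sum\pm\ell_e=0$. For $n=g-1$, exactly $2^{g-2}-1$ of them meet the open orthant. So exponentially many hyperplanes are needed in Theorem~\ref{thm:nest}.
\end{example}

\section{The minimal resolution}

\subsection{The number of exceptional divisors}
An exceptional divisor of $\Rh\to\Rb$ corresponds to a ray of a minimal decomposition other than a coordinate axis. The multiset of nonzero coordinates of the primitive generator of the ray is an invariant of the divisor. Their sum is its \emph{multiplicity}, that is, its coefficient in the pullback of the boundary. By Lemma~\ref{lem:dominate}, the divisor appears with the same multiplicity on every resolution.

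\begin{theorem}\label{thm:count}
The minimal resolution has at most $2^{(72+o(1))g^2}$ exceptional divisors. Every resolution of $\pg$ has at least $2^{(1-o(1))g^2}$.
\end{theorem}

\begin{proof}
The map $\Rb\to\overline{\mathcal M}_g$ is finite of degree $2^{2g}-1$ on coarse spaces. So the strata of $\Rb$ have $2^{O(g\log g)}$ irreducible components in all. By Theorem~\ref{thm:nest}, each ray of a minimal decomposition spans an intersection of fewer than $3g$ hyperplanes of $\cH(G)$. Hence each decomposition has at most $(2^{24g})^{3g}$ rays. This proves the upper bound.

For the lower bound, use Example~\ref{ex:cycle} with $n=g-1$. By Tikhomirov's theorem~\cite{Tik20}, a uniformly random $n\times n$ matrix of signs is singular with probability $s=(1/2+o(1))^n$. Choose $n-1$ random sign vectors. They are dependent with probability at most $s$, and the expected proportion of sign vectors in their span is at most $s$. By Markov's inequality, with probability at least $1/2-s$ they span a hyperplane containing a proportion at most $2s$ of all sign vectors. Any one such hyperplane arises with probability at most $(2s)^{n-1}$. So sign vectors span at least $2^{(1-o(1))n^2}$ hyperplanes.

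The normal lines of these hyperplanes are intersections of hyperplanes $\sum\pm\ell_e=0$. They fall into at least $2^{(1-o(1))n^2}$ classes under the $2^nn!$ signed permutations. Each class contains a line that meets the orthant in a ray of $\Sigma$, and this ray is not a coordinate axis. Different classes give different divisors.
\end{proof}

\subsection{Multiplicities}\label{subsec:mult}
We continue with totally dilated covers. A vector $w\in\RR^E$ is \emph{conservative} if $w(C)\geq0$ for every Eulerian set $C$. In that case $Z_w$ consists of the Eulerian sets of weight zero. As in~\cite{Sey81}, we produce such vectors from cuts. The following vectors are conservative, and hence so are their nonnegative combinations.
\begin{itemize}
\item A cut $\delta(S)$ with the sign of one entry $e$ reversed. For $S=\{v\}$ we denote it by $\delta(v;e)$.
\item Given $\pi:V\to\RR$ and a path $R$ along which $\pi$ is monotone, the vector $w_{\pi,R}$ with entry $|\pi(u)-\pi(v)|$ on each edge $uv\notin R$ and $-|\pi(u)-\pi(v)|$ on each edge $uv\in R$. This is an integral over $t$ of the cuts of the sets $\{\pi\leq t\}$, each with at most one sign reversed.
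\end{itemize}

\begin{lemma}\label{lem:double}
Let $w$ be a conservative weighting, and let $C$ be a cycle of weight zero through vertices $o,b,b^+$, in this order. Let $v\notin C$ be adjacent to all three, with $w_{ov}=\ell_{ov}$ and $w_{vb^+}=\ell_{vb^+}$. Suppose that the paths $ovb$ and $bvb^+$ have the same weights as the arcs of $C$ from $o$ to $b$ and from $b$ to $b^+$, respectively. Let $w'$ be a deformation of $w$ to $\ell'$. Then $w'(C)=0$, and the $w'$-weights $p,p^+$ of the arcs from $o$ to $b$ and to $b^+$ satisfy
\[
p^+=2p+\ell'_{vb^+}-\ell'_{ov}.
\]
\end{lemma}

\begin{proof}
The set $Z_w$ contains $\emptyset$, $C$, and the two cycles obtained by rerouting $C$ through $v$. Hence $w'(C)=0$, $p=\ell'_{ov}+w'_{vb}$, and $p^+-p=w'_{vb}+\ell'_{vb^+}$.
\end{proof}

\begin{theorem}\label{thm:mult}
The largest multiplicity of an exceptional divisor of $\Rh$ lies between $2^{(1/16-o(1))g^2}$ and $2^{(12+o(1))g^2}$.
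\end{theorem}

\begin{proof}
By Theorem~\ref{thm:nest} and Cramer's rule, the primitive generator of a ray has coordinates at most $(3g)!\,6^{9g^2/2}$. This gives the upper bound.

For the lower bound, fix $n,k\geq1$. Take vertices $o,b_0,\dots,b_n,v_0,\dots,v_{n-1}$, and edges
\[
ov_i,\quad b_iv_i,\quad v_ib_{i+1},\quad b_ib_{i+1}\qquad(0\leq i<n)
\]
of length $1$. Take further edges $e_0,\dots,e_k$ with $\ell_{e_j}=2^{n(j-k)-1}$. Join $o$ to $b_0$ by a path $P$ made of the $e_j$ with $j$ even and one more edge $f$. Join $b_n$ to $o$ by a path $P^*$ made of the $e_j$ with $j$ odd and one more edge $f^*$. Choose the lengths of $f$ and $f^*$ so that the linear forms
\[
s(\ell')=\ell'_f-\sum_{j\text{ even}}\ell'_{e_j},\qquad s^*(\ell')=\ell'_{f^*}-\sum_{j\text{ odd}}\ell'_{e_j}
\]
vanish at $\ell$. A \emph{signed sum} on a path is a linear form $\ell'\mapsto\sum\pm\ell'_e$, taken over all its edges.

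Let $\ell'\in L(\ell)$. Suppose that $a$ and $a^*$ are signed sums on $P$ and $P^*$ with $a(\ell)=t$ and $a^*(\ell)=2^nt$, where $0\leq t\leq2^{-n}$. We claim that
\begin{equation}\label{eq:amplify}
a^*(\ell')=2^na(\ell')+\sum_{i=0}^{n-1}2^{n-1-i}\big(\ell'_{v_ib_{i+1}}-\ell'_{ov_i}\big).
\end{equation}
Saturate $P$ and $P^*$ with the signs of $a$ and $-a^*$, and put
\[
w_{ov_i}=w_{v_ib_{i+1}}=1,\qquad w_{b_iv_i}=2^it-1,\qquad w_{b_ib_{i+1}}=2^it .
\]
To see that $w$ is conservative, we may regard $P$ and $P^*$ as single edges. Then
\[
w=w_{\pi,P^*}+\sum_i(1-2^it)\,\delta(v_i;b_iv_i),\qquad\text{where }\pi(o)=0,\quad\pi(b_i)=\pi(v_i)=2^it .
\]
The cycle formed by $P$, the path $b_0b_1\cdots b_n$ and $P^*$ has weight zero. Lemma~\ref{lem:double} applies to it at each $v_i$, and this gives~\eqref{eq:amplify}.

Let $j$ be odd. Apply~\eqref{eq:amplify} to $(s,s^*)$, and then to the pair obtained from it by changing the signs of $e_{j-1}$ and $e_j$. Subtracting, we find $\ell'_{e_j}=2^n\ell'_{e_{j-1}}$. The chain of triangles is symmetric under reversal, so the same argument with $P$ and $P^*$ exchanged gives this identity for even $j>0$. Hence $\ell'_{e_k}=2^{nk}\ell'_{e_0}$ on $L(\ell)$.

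The cone of $\Sigma$ whose relative interior contains $\ell$ has a ray on which $\ell'_{e_0}>0$. The corresponding divisor has multiplicity at least $2^{nk}$. The graph has $4n+k+3$ edges, so we can take $n=\lfloor g/8\rfloor$ and $k=g-4n-4$.
\end{proof}

\subsection{Singularities}
The singularities of $\Rh$ are toric. To show that there is no other restriction, we subdivide the edges of a Friedman--Smith cover.

\begin{lemma}\label{lem:theta}
Let $G$ consist of $r\geq3$ internally disjoint paths $P_1,\dots,P_r$ between two vertices, and let the cover be totally dilated. Put $\mu=\min_i\ell(P_i)$. Then $L(\ell)$ is defined by the following equations:
\begin{itemize}
\item[(a)] $s(\ell')=s^*(\ell')$, for signed sums $s,s^*$ on different paths with $s(\ell)=s^*(\ell)\in[0,\mu]$;
\item[(b)] $s(\ell')=0$, for signed sums $s$ with $s(\ell)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:dilated}. The Eulerian sets are the unions of an even number of the paths.

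For~(a), saturate the two paths with the signs of $-s$ and $s^*$, and put $w=\ell$ elsewhere. This weighting is conservative, and the union of the two paths has weight zero. So~(a) holds on $L(\ell)$. For~(b), saturate one path with the signs of $s$, and put $w=0$ elsewhere. A deformation satisfies $w'(P_i)+w'(P_j)=0$ for all $i\neq j$. As $r\geq3$, all $w'(P_i)$ vanish.

Conversely, let $\ell'$ satisfy~(a) and~(b), and let $w$ be a weighting. Put $\nu=\min_i|w(P_i)|\leq\mu$, and let $I$ be the set of indices attaining this minimum. We may choose $w'(P_i)$ freely unless all edges of $P_i$ are saturated. If $\nu=0$, the members of $Z_w$ differ only in paths indexed by $I$. By~(b) we can arrange that $w'(P_i)=0$ for $i\in I$. If $\nu>0$, then either $Z_w$ has one member, or its members are obtained from the set of negative paths by adding or removing a single $P_i$ with $i\in I$. By~(a) we can arrange that $\operatorname{sgn}(w(P_i))\,w'(P_i)$ is the same for all $i\in I$. In each case $w'$ is a deformation.
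\end{proof}

\begin{theorem}\label{thm:murphy}
Let $N\neq0$ be a lattice and $\sigma\subset N_\RR$ a strongly convex rational polyhedral cone of full dimension. For all large $g$, the cone $\sigma$, with its lattice, is a cone of a minimal decomposition in genus $g$. Consequently, $\Rh$ has a point where it is \'etale locally the product of an affine space and the affine toric variety $U_\sigma$ at its torus-fixed point.
\end{theorem}

\begin{proof}
Let $M$ be the dual lattice, and let $h_1,\dots,h_p$ be nonzero generators of the monoid $\sigma^\vee\cap M$. They generate $M$ as a group. Choose finitely many generators of the linear relations among them, and add the trivial relations $h_j=h_j$. Write each relation as an equality of two sums of letters $h_j$. Both sums are nonempty, since $\sigma^\vee$ is strongly convex.

Form one word by listing, for each relation in turn, the letters on its left side and then those on its right side. Let $0=t_0,t_1,\dots,t_k\in M$ be the partial sums of the word. A \emph{quadruple} is a tuple of indices $a<b\leq c<d$ with $t_a+t_d=t_b+t_c$. Two occurrences of a letter give a quadruple, and so does each chosen relation. Hence every index occurs in a quadruple. Moreover, if a real function $f$ on the indices satisfies $f(0)=0$ and $f(a)+f(d)=f(b)+f(c)$ for all quadruples, then $f(i)=t_i(y')$ for some $y'\in N_\RR$.

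Join two vertices by one edge labeled $2t_k$. For each quadruple, join them also by two identical paths of four edges, labeled
\[
t_k+t_d,\qquad t_k-t_a,\qquad t_b-t_a,\qquad t_c-t_a .
\]
The labels define a map $\lambda:N\to\ZZ^E$. They are nonzero elements of $\sigma^\vee$, and every $h_j$ is among them. So $\lambda$ is a saturated embedding, and $\lambda(N_\RR)\cap\RR^E_{>0}=\lambda(\operatorname{int}\sigma)$.

Let $y\in\operatorname{int}\sigma$ and $\ell=\lambda(y)$. Then $t_0(y)<\dots<t_k(y)$ and $\mu=2t_k(y)$. Consider the signed sums on a path of four edges that have a plus sign on the first edge. Those with a minus sign on the second edge have the values at $y$ of
\[
2t_a,\quad 2t_b,\quad 2t_c,\quad 2t_d .
\]
Of the other four, one has value $\mu$ and three have larger values. Each such path has a twin, so Lemma~\ref{lem:theta} takes the following form. A vector $\ell'$ lies in $L(\ell)$ if and only if there is a function $f$ with $f(0)=0$ such that every signed sum with value $2t_i(y)$ at $\ell$ has value $2f(i)$ at $\ell'$.

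Every vector in $\lambda(N_\RR)$ has this property. Conversely, among the four signed sums displayed above, the first and last add up to the same form as the middle two. So $f(a)+f(d)=f(b)+f(c)$, and $f(i)=t_i(y')$ for some $y'$. The five signed sums just considered span all linear forms on the edges of the path, so $\ell'=\lambda(y')$.

Thus $L(\ell)=\lambda(N_\RR)$ for every $\ell\in\lambda(\operatorname{int}\sigma)$. The relatively open cones of $\Sigma$ that meet this connected set therefore partition it into open subsets. So there is only one, and $\lambda(\sigma)$ is a cone of $\Sigma$. The cover exists for every $g\geq|E|+1$.
\end{proof}

\section{Smooth and weighted blowups}

Let $\Delta\subset\Rb$ be the divisor of covers whose dual graph has a free edge. It contains the indeterminacy locus of $\pg$. We consider resolutions
\begin{equation}\label{eq:tower}
\cX_k\to\cdots\to\cX_1\to\cX_0=\Rb
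\end{equation}
in which each map is an ordinary or weighted blowup along a smooth closed substack lying over $\Delta$. The centers need not be connected or toroidal. Resolutions by ordinary blowups exist by Hironaka's theorem.

\subsection{Ordinary blowups}
We need a version of the chain of triangles with only two kinds of edges. For $N\geq3$, let $G_N$ have vertices $o$, $b_i$ for $i\in\ZZ/N$, and $v_j$ for $j\in\ZZ/2N$. Join $v_j$ to $o$ by a \emph{spoke}, and to $b_j$ and $b_{j+1}$ by two \emph{sides}. Consider the totally dilated cover of $G_N$. Let $\Pi\subset\RR^E$ be the plane on which all spokes have one length $\alpha'$ and all sides have one length $\beta'$.

\begin{proposition}\label{prop:necklace}
The fan induced by $\Sigma$ on $\Pi$ has a ray through $(\alpha,\beta)=(2^{N-2}-1,\,2^{N-2})$.
\end{proposition}

\begin{proof}
Let $\ell=(\alpha,\beta)\in\Pi$ and $n=N-1$, and write $v_i'=v_{i+N}$. For $0\leq i\leq n$, put
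\[
\pi(o)=0,\qquad\pi(b_i)=2^i-1,\qquad\pi(v_i)=\pi(v'_i)=\min(2^i-1,\alpha).
\]
The function $\pi$ is monotone along the path $R=b_nv_no$. So the vector
\[
w=w_{\pi,R}+\alpha\,\delta(v_0;ov_0)+\sum_{i=1}^{n-1}(\beta-2^i)\,\delta(v_i;b_iv_i)
\]
is conservative. Its entries are listed below, and they show that it is a weighting.
\[
\begin{array}{l|ccc}
v & ov & b_iv & vb_{i+1}\\\hline
v_0 & -\alpha & \alpha & \beta\\
v_i\ \ (0<i<n) & \alpha & 2^i-\beta & \beta\\
v_n & -\alpha & -\beta & \alpha\\
v'_i\ \ (0\leq i<n) & 2^i-1 & 0 & 2^i\\
v'_n & \alpha & \beta & \alpha
\end{array}
\]
The cycle $C=o\,v_0\,b_1\,v'_1\,b_2\cdots v'_{n-1}\,b_n\,v_n\,o$ has weight zero. Let $w'$ be a deformation of $w$ to $(\alpha',\beta')\in L(\ell)\cap\Pi$, and let $p_i$ be the $w'$-weight of the arc of $C$ from $o$ to $b_i$. Then $p_1=\beta'-\alpha'$. Lemma~\ref{lem:double} gives $p_{i+1}=2p_i+\beta'-\alpha'$ for $0<i<n$, and also $p_n=\alpha'+\beta'$. Hence $(2^n-1)(\beta'-\alpha')=\alpha'+\beta'$, so $L(\ell)\cap\Pi$ is the line through $\ell$.
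\end{proof}

In particular, the span of some wall of $\Sigma$ contains this ray but not $\Pi$. In an integer equation of that wall, the coefficients of the $2N$ spokes add up to a nonzero multiple of $2^{N-2}$. So exponentially large coefficients are needed in Theorem~\ref{thm:nest}.

\begin{lemma}\label{lem:curve}
Let $N\geq3$ and $g=6N+1+h$ with $h\geq1$. There is an admissible double cover $\tX\to X$ of genus $g$ with an action of a finite group $A$ such that:
\begin{enumerate}
\item contracting the dilated edges gives the totally dilated cover of $G_N$;
\item the spokes form one $A$-orbit, and the sides form another;
\item the stabilizer of each free node of $X$ acts trivially on the tensor product of the tangent lines to its two branches.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the dihedral group of order $8N$ acting on $\PP^1$, generated by $r(z)=e^{2\pi i/4N}z$ and $\rho(z)=1/z$. The element $\kappa=r^{2N}$ is central. Let $A_v=\langle\kappa,\rho\rangle$ act on an elliptic curve $C_v$, with $\kappa$ a translation of order $2$ and $\rho=-1$. Let $A_b=\langle r^N,r^{-1}\rho\rangle$ act on an elliptic curve $C_b$, with $r^N$ a translation of order $4$ and $r^{-1}\rho=-1$. Consider
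\[
\PP^1\ \sqcup\ (A\times_{A_v}C_v)\ \sqcup\ (A\times_{A_b}C_b).
\]
The points $1\in\PP^1$ and $0\in C_v$ both have stabilizer $\langle\rho\rangle$, and we glue their orbits equivariantly. We also glue the free orbit of a general point of $C_v$ to that of a general point of $C_b$. On the resulting curve, $\kappa$ preserves each component and fixes only $0,\infty\in\PP^1$.

Let $f$ be a general polynomial of degree $2h+1$. On the smooth projective curve $y^2=f(u^2)$, the involution $u\mapsto-u$ has two fixed points and a quotient of genus $h$. Glue these points to $0$ and $\infty$ to obtain $\tX$. Let $\iota$ be $u\mapsto-u$ on the new component and $\kappa$ elsewhere. Let rotations in $A$ act trivially on the new component, and reflections by $y\mapsto-y$. Then $A$ commutes with $\iota$, and $\tX\to X=\tX/\iota$ is an admissible double cover.

The elliptic components give vertices $v_j=r^jA_v$ and $b_i=r^iA_b$. Since $\rho A_b=rA_b$, the vertex $v_j$ is joined to $b_j$ and $b_{j+1}$. The only dilated edges are the nodes $0$ and $\infty$. This gives~(1) and~(2). The dual graph of $X$ has first Betti number $3N+1$, and the genera of the components add up to $3N+h$, so $X$ has genus $g$.

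Finally, $\kappa$ acts trivially on $X$. The stabilizer of a side is $\langle\kappa\rangle$. The stabilizer of a spoke is conjugate to $\langle\kappa,\rho\rangle$, and $\rho$ acts by $-1$ on both tangent lines. This gives~(3).
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $g\geq20$. If~\eqref{eq:tower} is a resolution of $\pg$ by ordinary blowups, then $k\geq2^{(g-19)/6}$.
\end{theorem}

\begin{proof}
Let $N=\lfloor(g-2)/6\rfloor$ and take the cover of Lemma~\ref{lem:curve}. Choose an $A$-equivariant \'etale chart $(U,u)$ of $\Rb$ at this cover. Let $Y$ be the component through $u$ of the fixed locus $U^A$, which is smooth. Let $E$ be the set of free edges.

The tangent space $T_uU$ maps equivariantly onto the direct sum of the lines in Lemma~\ref{lem:curve}(3). So $T_uY$ maps onto the invariants of this sum. Each of the two orbits contributes one invariant line, which projects isomorphically to every summand in that orbit. Also, the divisor $Y\cap\{t_e=0\}$ depends only on the orbit of $e$. So after shrinking $U$, there is a smooth morphism $(x,y):Y\to\Aff^2$ such that $t_e|_Y$ is a unit times $x$ for each spoke and a unit times $y$ for each side. In particular, $Y$ does not lie over $\Delta$.

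Pull~\eqref{eq:tower} back to $U$. We obtain blowups $U_{i+1}\to U_i$ along smooth invariant centers $Z_i$. Let $Y_i\subset U_i$ be the strict transform of $Y$. It is a component of $U_i^A$ and is not contained in $Z_i$. The scheme $Y_i\cap Z_i$ is a union of components of $Z_i^A$, so it is smooth, and $Y_{i+1}$ is the blowup of $Y_i$ along it.

By Lemma~\ref{lem:dominate}, the morphism $(t_e):Y_k\to\Aff^E$ lifts to $X_\Sigma$. Using the torus action, we may remove the units. Then $Y_k$ dominates the closure in $X_\Sigma$ of the two-dimensional subtorus defined by $\Pi$. The normalization of this closure is the toric surface $X_{\Sigma'}$ of the fan $\Sigma'$ induced on $\Pi$. So $Y_k\to Y$ factors through $Y\times_{\Aff^2}X_{\Sigma'}$. By Proposition~\ref{prop:necklace}, the monomial valuation with weights $(\beta-1,\beta)$ on $(x,y)$ is a divisor on $Y_k$, where $\beta=2^{N-2}$.

Localize at a generic point of $\{x=y=0\}\subset Y$. Each map $Y_{i+1}\to Y_i$ becomes the blowup of finitely many closed points of a regular two-dimensional scheme. Successive blowups of the center of the valuation change its weights as follows:
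\[
(\beta-1,\beta),\quad(\beta-1,1),\quad(\beta-2,1),\quad\dots,\quad(1,1).
\]
Only the next blowup makes the center a divisor. Hence $k\geq\beta\geq2^{(g-19)/6}$.
\end{proof}

\subsection{Weighted blowups}
A \emph{round} on a simplicial fan is the following operation. Choose cones, no two of which lie in a common cone, and star subdivide each along a rational ray in its relative interior. On a smooth toric stack, a round is realized by one stack-theoretic weighted blowup~\cite{ATW24} along a disjoint union of smooth strata, and the result is again smooth.

In dimension $m$, the barycentric subdivision takes at most $m$ rounds. Its rays are colored by the dimensions $1,\dots,m$ of the cones that they subdivide, and the rays of each new cone have distinct colors. A hyperplane \emph{crosses} a cone if its equation takes both signs on the cone. The next proof uses the random sampling method of Clarkson~\cite{Cla87}.

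\begin{lemma}\label{lem:rounds}
Let $\cH$ be a set of $n\geq2$ rational hyperplanes in $\RR^m$. In $O(m^5\log^2n)$ rounds, $\RR^m_{\geq0}$ can be subdivided so that no member of $\cH$ crosses a cone.
\end{lemma}

\begin{proof}
The arrangement has at most $\sum_{i\leq m}2^i\binom ni\leq(2n+1)^m$ faces. The set of hyperplanes crossing a simplicial cone depends only on the faces that contain its rays. So there are at most $(2n+1)^{m^2}$ such crossing sets. Put $K=\lceil m^2\log_2(2n+1)\rceil+2$.

A uniformly random subset of a given $\cH'\subset\cH$ has at most $|\cH'|/2$ elements with probability at least $1/2$. With probability at most $1/4$, it misses some crossing set that has more than $K$ elements in $\cH'$. So there is a chain
\[
\emptyset=\cH_0\subset\cH_1\subset\dots\subset\cH_q=\cH,\qquad q\leq\log_2n+1,
\]
such that a simplicial cone crossed by no member of $\cH_{j-1}$ is crossed by at most $K$ members of $\cH_j$.

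Let $\mathcal F$ be a simplicial fan in which no cone is crossed by a member of $\cH_{j-1}$. It suffices to remove all crossings by $\cH_j$ in $O(m^3K)$ rounds. For $\tau\in\mathcal F$, list the members of $\cH_j$ that cross it as $H_{\tau,1},H_{\tau,2},\dots$. We treat the cones $\tau$ in order of increasing dimension $d$. For each $d$, and for $i=1,\dots,K$ in turn, we do the following.

First take the barycentric subdivision of the current fan. Call a two-dimensional cone \emph{bad} if it lies in a $d$-dimensional $\tau\in\mathcal F$ and is crossed by $H_{\tau,i}$. By induction on $d$, a bad cone does not lie in the boundary of $\tau$, so it determines $\tau$. For each pair of colors in turn, subdivide all bad cones with these colors along their intersections with the respective hyperplanes. Each pair takes one round, since two such cones never lie in a common cone.

The new rays in $\tau$ lie on $H_{\tau,i}$. So afterwards no two-dimensional cone in $\tau$ is crossed by $H_{\tau,i}$, and hence no cone in $\tau$ is. Further subdivision preserves this. We have used $O(m^2)$ rounds for each of at most $mK$ pairs $(d,i)$.
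\end{proof}

\begin{theorem}\label{thm:weighted}
There is a resolution~\eqref{eq:tower} of $\pg$ by $k=O(g^7\log^2g)$ weighted blowups, in which every $\cX_i$ is smooth with normal crossing boundary.
\end{theorem}

\begin{proof}
Let $m=3g-3$. Blow up the strict transforms of the loci where $m,m-1,\dots,2$ branches of $\Delta$ meet, in this order. This barycentrically subdivides the orthant of free edges of every cover. The preimage of $\Delta$ is now a union of $m$ smooth divisors, one for each color. They define a smooth morphism to $[\Aff^m/\mathbb G_m^m]$, which identifies each cone with a face of $\RR^m_{\geq0}$.

For each stable graph $G$ of genus $g$ and each maximal cone of the barycentric subdivision of $\RR^{E(G)}_{\geq0}$, write the equations of $\cH(G)$ in the coordinates given by the colors. Together these equations define $2^{O(g\log g)}$ hyperplanes in $\RR^m$. Apply Lemma~\ref{lem:rounds} to them, and pull back the resulting weighted blowups. By Theorem~\ref{thm:nest}, the final subdivision refines every minimal decomposition, so it resolves $\pg$.
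\end{proof}

\end{document}
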